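\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}}

\title{On pseudocharacters, determinants and Jacobi's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be an algebra over a commutative ring in which $d!$ is a unit.
Ophir proved that the trace identifies Chenevier's $d$-dimensional
determinants of $R$ with the $d$-dimensional pseudocharacters of $R$.
We give a short proof of this theorem from the definitions.

The pseudocharacter identity is read as Jacobi's formula for the derivative
of a determinant. Multiplicativity follows because this formula is invariant
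under left translation, and a homogeneous solution of degree $d$ is
determined by its value at $1$.
\end{abstract}

\maketitle

\section{Introduction}

The pseudocharacters of Wiles \cite{Wil} and Taylor \cite{Tay} axiomatize
the trace of a representation, while the determinants of Chenevier
\cite{Che} axiomatize its characteristic polynomial. The purpose of this
note is to give a simple reason why the two notions agree whenever both are
defined.

Throughout, $A$ is a commutative ring, $R$ is an associative $A$-algebra,
possibly noncommutative, and $d\geq 1$. All rings and algebras have a unit.
The trace $\Tr_D:R\to A$ of a $d$-dimensional determinant $D$ is read off
from the expansion
\[D(t-x)=t^d-\Tr_D(x)t^{d-1}+\cdots.\]
Chenevier proved that $D\mapsto\Tr_D$ is a bijection onto the
$d$-dimensional pseudocharacters if $(2d)!\in A^\times$, and raised the
question of whether $d!\in A^\times$ is enough
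(\cite[Proposition 1.29 and Remark 1.28]{Che}). Ophir showed that it is.

\begin{thm}[Ophir, \cite{Oph}]\label{thm_main}
If $d!\in A^\times$, then $D\mapsto\Tr_D$ maps the set of $d$-dimensional
$A$-valued determinants of $R$ bijectively onto the set of $d$-dimensional
$A$-valued pseudocharacters of $R$.
\end{thm}

We recall the definitions. An $A$-linear map $f:R\to A$ gives rise to
multilinear forms $f_n:R^n\to A$, by $f_0=1$ and
\begin{equation}\label{eq_rec}
f_n(x_1,\dots,x_n)=f(x_n)f_{n-1}(x_1,\dots,x_{n-1})
-\sum_{i=1}^{n-1}f_{n-1}(x_1,\dots,x_ix_n,\dots,x_{n-1}).
\end{equation}
When $d!\in A^\times$, one calls $f$ a $d$-dimensional
\emph{pseudocharacter} if $f(1)=d$, $f_{d+1}=0$, and $f$ is central, that
is, $f(xy)=f(yx)$ for all $x,y\in R$. A $d$-dimensional \emph{determinant}
is a polynomial law $R\to A$ that is homogeneous of degree $d$ and
multiplicative; these terms are recalled in Section~\ref{sec_prep}.

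For a commutative $A$-algebra $B$ we put $R_B=R\otimes_AB$, and we keep the
names $f$ and $f_n$ for the $B$-linear and $B$-multilinear extensions to
$R_B$. These still satisfy \eqref{eq_rec}, so a pseudocharacter extends to a
pseudocharacter. The inverse of $D\mapsto\Tr_D$ will send $f$ to the
homogeneous polynomial law of degree $d$
\[D_f(x)=\frac{1}{d!}f_d(x,\dots,x)\qquad(x\in R_B).\]

The difficulty lies in the multiplicativity of $D_f$. We obtain it from a
first-order condition. Say that a polynomial law $P:R\to A$ satisfies
\emph{Jacobi's formula for $f$} if
\begin{equation}\label{eq_jacobi}
P\bigl(x(1+ty)\bigr)\equiv P(x)\bigl(1+tf(y)\bigr)\pmod{t^2}
\end{equation}
in $B[t]$, for all $B$ and all $x,y\in R_B$. The following statement is
proved in Section~\ref{sec_coeff}.

\begin{prop}\label{prop_unique}
Suppose that $d!\in A^\times$ and that $f:R\to A$ is $A$-linear. If a
homogeneous polynomial law $P:R\to A$ of degree $d$ satisfies Jacobi's
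formula for $f$, then $P=P(1)D_f$.
\end{prop}

For a pseudocharacter $f$, the identity $f_{d+1}(x,\dots,x,y)=0$ says
exactly that $D_f$ satisfies Jacobi's formula. Then so does
$x\mapsto D_f(ax)$, and the proposition gives $D_f(ax)=D_f(a)D_f(x)$. This
imitates the classical proof of $\det(ax)=\det(a)\det(x)$ from the
uniqueness of alternating forms.

Ophir's proof constructs a ring of multisets and establishes a product
formula for the $f_n$ indexed by partial bijections. It quotes from
\cite{Che} that $\Tr_D$ is a pseudocharacter which determines $D$, and from
\cite{Rou} that the $f_n$ are symmetric. None of these ingredients is needed
here: the whole bijection comes from one comparison of coefficients,
Lemma~\ref{lem_coeff}.

For commutative algebras the result is older. Baranovsky
\cite[\S3.1]{Bar} records it, referring for multiplicativity to Ang\'eniol
and to Buchstaber and Rees \cite[Theorem 2.8]{BR}; the latter also use
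partial bijections. Khudaverdian and Voronov \cite{KV} gave a short proof
over $\mathbb R$ or $\mathbb C$, and noted that commutativity can be relaxed.
They work with $\exp f(\log x)$, which may be viewed as the integrated form
of \eqref{eq_jacobi}, but these series are not available when only $d!$ is
invertible. Finally, Lemma~\ref{lem_coeff} is known in substance for laws
that are assumed to be multiplicative (compare \cite[Lemma 2]{Bar} and
\cite[Lemma 1.12]{Che}). Our observation is that it requires only
\eqref{eq_jacobi}, so that it can be used to prove multiplicativity.

\section{A coefficient formula}\label{sec_coeff}

\subsection{Preparation on polynomial laws}\label{sec_prep}

A \emph{polynomial law} $P:R\to A$ is a family of maps $P:R_B\to B$, natural
in the commutative $A$-algebra $B$ (see \cite[\S1.1]{Che}). It is
\emph{homogeneous of degree $d$} if $P(bx)=b^dP(x)$, and
\emph{multiplicative} if $P(1)=1$ and $P(xy)=P(x)P(y)$, in each case for all
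$B$, all $b\in B$ and all $x,y\in R_B$. By naturality, $P$ commutes with
substituting values for indeterminates.

Let $P$ be homogeneous of degree $d$, and let $x_1,\dots,x_n\in R_B$.
Scaling all the variables by a new indeterminate shows that
$P(t_0+t_1x_1+\dots+t_nx_n)\in B[t_0,\dots,t_n]$ is a homogeneous polynomial
of degree $d$. Put $P_0=P(1)$ and
\[P_n(x_1,\dots,x_n)=\text{the coefficient of $t_1\cdots t_n$ in }
P(1+t_1x_1+\dots+t_nx_n).\]
Each $P_n$ is symmetric by its definition, and
\begin{equation}\label{eq_top}
P_{d+1}=0,\qquad P_d(x,\dots,x)=d!\,P(x).
\end{equation}
The first equality holds for reasons of degree. For the second, note that
$P(1+sx)=P(x)s^d+(\text{lower powers of }s)$, and substitute
$s=t_1+\dots+t_d$.

\subsection{A coefficient formula}

\begin{lem}\label{lem_coeff}
Let $f:R\to A$ be $A$-linear, and let $P$ be a homogeneous polynomial law of
degree $d$ satisfying Jacobi's formula for $f$. Then $P_n=P(1)f_n$ on
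$(R_B)^n$, for all $B$ and all $n\geq0$.
\end{lem}

\begin{proof}
The case $n=0$ holds by definition. For $n\geq1$, apply \eqref{eq_jacobi}
over $B[t_1,\dots,t_{n-1}]$, with $x=1+\sum_{i<n}t_ix_i$, $y=x_n$ and
$t=t_n$:
\[P\Bigl(1+\sum_{i\leq n}t_ix_i+\sum_{i<n}t_it_n\,x_ix_n\Bigr)
\equiv P\Bigl(1+\sum_{i<n}t_ix_i\Bigr)\bigl(1+t_nf(x_n)\bigr)
\pmod{t_n^2}.\]
The left side arises from
$P(1+\sum_{i\leq n}t_ix_i+\sum_{i<n}s_i\,x_ix_n)$ by substituting
$s_i=t_it_n$. The monomials that turn into $t_1\cdots t_n$ are
$t_1\cdots t_n$ itself and $t_1\cdots t_{i-1}s_it_{i+1}\cdots t_{n-1}$ for
$i<n$. The coefficient of each is found by setting to zero the variables
that it does not contain. Comparing the coefficients of $t_1\cdots t_n$ in
the congruence therefore gives
\[P_n(x_1,\dots,x_n)+\sum_{i<n}P_{n-1}(x_1,\dots,x_ix_n,\dots,x_{n-1})
=f(x_n)P_{n-1}(x_1,\dots,x_{n-1}).\]
This is the recursion \eqref{eq_rec}, and the lemma follows by induction.
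\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_unique}]
By \eqref{eq_top} and Lemma~\ref{lem_coeff}, every $x\in R_B$ satisfies
\[d!\,P(x)=P_d(x,\dots,x)=P(1)f_d(x,\dots,x)=d!\,P(1)D_f(x).\qedhere\]
\end{proof}

\section{Jacobi's formula for pseudocharacters and the proof of
Theorem~\ref{thm_main}}

In this section $d!\in A^\times$.

\begin{lem}\label{lem_jacobi}
If $f$ is a $d$-dimensional pseudocharacter, then $D_f(1)=1$ and $D_f$
satisfies Jacobi's formula for $f$.
\end{lem}

\begin{proof}
Since $f(1)=d$, the recursion \eqref{eq_rec} gives
$f_n(1,\dots,1)=(d-n+1)f_{n-1}(1,\dots,1)$. Hence $f_d(1,\dots,1)=d!$ and
$D_f(1)=1$. For $x,y\in R_B$, the polynomial $D_f(x+txy)$ has constant term
$D_f(x)$. By multilinearity, its coefficient of $t$ is
\[\frac1{d!}\sum_{i=1}^d f_d(x,\dots,xy,\dots,x),\]
with $xy$ in the $i$-th place. This equals $D_f(x)f(y)$ by \eqref{eq_rec},
because $f_{d+1}(x,\dots,x,y)=0$.
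\end{proof}

\begin{cor}\label{cor_mult}
If $f$ is a $d$-dimensional pseudocharacter, then $D_f$ is a $d$-dimensional
determinant.
\end{cor}

\begin{proof}
We know that $D_f(1)=1$. Fix $B$ and $a\in R_B$. Then $P(x)=D_f(ax)$ is a
polynomial law $R_B\to B$ over $B$, homogeneous of degree $d$. Jacobi's
formula for $D_f$, with $ax$ in place of $x$, is Jacobi's formula for $P$.
Proposition~\ref{prop_unique}, applied over the base ring $B$, now gives
\[D_f(ax)=P(1)D_f(x)=D_f(a)D_f(x)\qquad(x\in R_B).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $D$ be a $d$-dimensional determinant and put $T=\Tr_D$. By homogeneity,
$T(x)$ is also the coefficient of $t$ in $D(1+tx)$. So for $x_i\in R$, the
polynomial $D(1+\sum t_ix_i)$ equals $1+\sum t_iT(x_i)$ up to terms of
degree at least $2$. Substitute $t_i=b_it$ with $b_i\in B$. The case $B=A$
shows that $T$ is $A$-linear, and the general case then reads
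\begin{equation}\label{eq_trace}
D(1+ty)\equiv1+tT(y)\pmod{t^2}\qquad(y\in R_B).
\end{equation}
Multiplying by $D(x)$, we see that $D$ satisfies Jacobi's formula for $T$.

By Lemma~\ref{lem_coeff}, the forms $T_n$ defined by \eqref{eq_rec} are the
coefficients $D_n$. Thus $T_{d+1}=0$ by \eqref{eq_top}, and
$T_2(x,y)=T(x)T(y)-T(xy)$ is symmetric, so $T$ is central. Also $T(1)=d$,
since $D(1+t)=(1+t)^d$. Hence $T$ is a $d$-dimensional pseudocharacter.
Proposition~\ref{prop_unique} gives $D=D_T$, so $D\mapsto\Tr_D$ is injective.

Conversely, let $f$ be a $d$-dimensional pseudocharacter. Then $D_f$ is a
determinant by Corollary~\ref{cor_mult}. Taking $x=1$ in Jacobi's formula
(Lemma~\ref{lem_jacobi}) and comparing with \eqref{eq_trace} shows that its
trace is $f$. So $D\mapsto\Tr_D$ is surjective.
\end{proof}

\begin{thebibliography}{Oph24}

\bibitem[Bar09]{Bar}
V.~Baranovsky, \emph{Norm functors and effective zero cycles},
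arXiv:0902.4763 (2009).

\bibitem[BR02]{BR}
V.~M.~Buchstaber and E.~G.~Rees, \emph{The Gelfand map and symmetric
products}, Selecta Math. (N.S.) \textbf{8} (2002), 523--535.

\bibitem[Che14]{Che}
G.~Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a
profinite group and pseudorepresentations over arbitrary rings}, Automorphic
forms and Galois representations, Vol.~1, London Math. Soc. Lecture Note
Ser. \textbf{414}, Cambridge Univ. Press, 2014, 221--285.

\bibitem[KV11]{KV}
H.~M.~Khudaverdian and Th.~Th.~Voronov, \emph{A short proof of the
Buchstaber--Rees theorem}, Philos. Trans. Roy. Soc. A \textbf{369} (2011),
1334--1345; arXiv:1010.2488.

\bibitem[Oph24]{Oph}
A.~Ophir, \emph{On the relation between pseudocharacters and Chenevier's
determinants}, arXiv:2402.18034 (2024).

\bibitem[Rou96]{Rou}
R.~Rouquier, \emph{Caract\'erisation des caract\`eres et
pseudo-caract\`eres}, J. Algebra \textbf{180} (1996), 571--586.

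\bibitem[Tay91]{Tay}
R.~Taylor, \emph{Galois representations associated to Siegel modular forms
of low weight}, Duke Math. J. \textbf{63} (1991), 281--332.

\bibitem[Wil88]{Wil}
A.~Wiles, \emph{On ordinary $\lambda$-adic representations associated to
modular forms}, Invent. Math. \textbf{94} (1988), 529--573.

\end{thebibliography}

\end{document}
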